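# A short proof of the Galois correspondence for C\*-discrete inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subset B$ be an irreducible C\*-discrete inclusion with algebra object $\mathbb B$. Hernández Palomares and Nelson showed that the intermediate algebras admitting a compatible conditional expectation embed in the lattice of subalgebra objects of $\mathbb B$, and that the embedding is onto when $\mathbb B$ is tracial. We prove this directly from the definitions. The analytic tools are orthogonal complements in a Hilbert space and the negative part of a self-adjoint element. The proof also identifies the image of the embedding when $\mathbb B$ is not tracial.

## 1. Introduction

**Previous results.** The theorem we reprove is [HN2, Theorem A]. Its authors credit Mukohara with pointing out the role of traciality. It is a C\*-analogue of the subfactor correspondences of Izumi–Longo–Popa [ILP], Tomatsu [To] and Jones–Penneys [JP2].

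For simple $A$, all intermediate algebras have been described in several special cases: finite index [Iz], outer actions of discrete groups [CS], certain compact group actions [Mu], and outer Fell bundles [KM]. In finite index, Ghosh and Palcoux [GP] show that the compatible intermediate algebras form a finite lattice.

In full generality, the only proof I know is that of [HN2, Theorems 3.2 and 3.3]. It uses the reconstruction theorem, the algebraic realization isomorphism and C\*-Frobenius reciprocity from [HN1], and the finite-dimensionality of the fibres of $\mathbb B$ from [JP2]. With these it builds a projection on the Hilbert-module completion of $B$, and shows that compression by this projection implements the desired expectation.

**What is new.** The proof below uses none of these results, and it needs no completion or representation of $B$. As in [HN2], we split each fibre of $\mathbb B$ orthogonally. Two elementary lemmas then replace the structure theory.

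- Lemma 1 says that $D$ has a compatible expectation as soon as $D+\{x:E(DxD)=0\}$ is dense. Its proof comes down to the inequality $0\le E(d_-xd_-)=-E(d_-^3)$.
- Lemma 2 says that a bimodule map $h:X\to B$ is orthogonal to a subalgebra object exactly when $E(h(X)D)=0$, where $D$ is the algebra spanned by that object.

Traciality moves $D$ from the right of $h(X)$ to the left, which connects the two lemmas.

The same lemmas show that the embedding preserves arbitrary meets and joins without traciality, a point not spelled out in [HN2]. Section 5 contains complements that the main proof does not need.

## 2. Definitions and statement

This section writes out the definitions of [HN1, HN2]. All C\*-algebras and inclusions are unital. A conditional expectation onto $D$ is a positive $D$-bimodular projection onto $D$.

**Bimodules.** Let $A$ have trivial centre. An object $X$ of $\mathsf{Bim}_{\rm fgp}(A)$ is a Hilbert $A$-bimodule with right and left inner products satisfying
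$$\langle a\xi\mid\eta\rangle=\langle\xi\mid a^*\eta\rangle,\qquad {}_A\langle\xi a,\eta\rangle={}_A\langle\xi,\eta a^*\rangle .$$
It has a finite right basis $(u_i)$ and a finite left basis $(v_k)$:
$$\xi=\sum_i u_i\langle u_i\mid\xi\rangle=\sum_k{}_A\langle\xi,v_k\rangle v_k\qquad(\xi\in X).$$
Because of these formulas, bimodule maps out of $X$ are automatically bounded and adjointable, and $X\boxtimes Y$ is the algebraic tensor product over $A$.

An *outer action* of a unitary tensor category $\mathcal C$ is a fully faithful unitary tensor functor $\mathcal C\to\mathsf{Bim}_{\rm fgp}(A)$. We identify $\mathcal C$ with its essential image, and $X,Y$ always denote objects of $\mathcal C$. Thus every bimodule map $X\to Y$ is a morphism of $\mathcal C$.

**The inclusion.** Let $E:B\to A$ be a faithful conditional expectation. Call an $A$-subbimodule $K\subseteq B$ *finite* if it belongs to $\mathsf{Bim}_{\rm fgp}(A)$ when given the right inner product $E(x^*y)$. We assume that $A\subset B$ is

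- *irreducible*: $A'\cap B=\mathbb C1$;
- *C\*-discrete*: the union of the finite subbimodules is norm dense in $B$;
- *supported on $\mathcal C$*, so that every finite subbimodule belongs to $\mathcal C$.

**The algebra object.** The connected C\*-algebra object of the inclusion is
$$\mathbb B(X)=\{A\text{-bimodule maps }f:X\to B\}.$$
These are the "diamond spaces" of [HN1]. Morphisms act by precomposition, and the unit is the inclusion $A\to B$. For $f\in\mathbb B(X)$ and $g\in\mathbb B(Y)$, the product $f\cdot g\in\mathbb B(X\boxtimes Y)$ and the involution $jf\in\mathbb B(\bar X)$ are
$$(f\cdot g)(\xi\boxtimes\eta)=f(\xi)g(\eta),\qquad (jf)(\bar\xi)=f(\xi)^*.$$

The left inner product of $f,g\in\mathbb B(X)$ is the value of $f\cdot jg$ on the coevaluation vector $\sum_iu_i\boxtimes\bar u_i$:
$$(f,g)=\sum_i f(u_i)g(u_i)^*.$$
It is a scalar by irreducibility, since for $a\in A$
$$a\,(f,g)=\sum_{i,l}f(u_l)\langle u_l\mid au_i\rangle g(u_i)^*=\sum_l f(u_l)g(a^*u_l)^*=(f,g)\,a .$$
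The number $(f,f)^{1/2}$ is the norm of the row $(f(u_i))_i$. Since $f(\xi)=\sum_if(u_i)\langle u_i\mid\xi\rangle$, this norm is equivalent to the operator norm of $f$. So $\mathbb B(X)$ is a Hilbert space, and the evaluations $f\mapsto f(\xi)$ are continuous. Such Hilbert spaces inside an operator algebra go back to Roberts [Ro] and are a basic tool in [ILP].

The right inner product of $f$ and $g$ is $(jg,jf)$. The object $\mathbb B$ is *tracial* if the two inner products agree for every simple $X$. We use only the following consequence, which does not depend on how they are normalized:
$$f\perp g\ \Longrightarrow\ jf\perp jg\qquad(X\text{ simple},\ f,g\in\mathbb B(X)).\tag{1}$$

**Subalgebra objects.** A *subalgebra object* $\mathbb D$ is a family of closed subspaces $\mathbb D(X)\subseteq\mathbb B(X)$ that contains the unit and is stable under precomposition by morphisms, products and $j$. These families form a complete lattice, with intersection as meet.

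They are exactly the C\*-algebra objects $\mathbf 1\subseteq\mathbb D\subseteq\mathbb B$ of [HN2]. Indeed, a \*-algebra object is called C\* when its associated \*-category is a C\*-category [JP1], and a \*-subcategory of a C\*-category is C\* exactly when it is closed. Duality identifies the morphism spaces of the category of $\mathbb B$ with fibres $\mathbb B(X)$, on which the C\*-identity gives the norm $(f,f)^{1/2}$.

For an intermediate C\*-algebra $A\subseteq D\subseteq B$ and a subalgebra object $\mathbb D$, put
$$\mathbb B_D(X)=\{f\in\mathbb B(X):f(X)\subseteq D\},$$
$$|\mathbb D|=\overline{\operatorname{span}}\,\{g(\eta):Y\in\mathcal C,\ g\in\mathbb D(Y),\ \eta\in Y\}.$$
The formulas for the product and involution show that $\mathbb B_D$ is a subalgebra object and that $|\mathbb D|$ is an intermediate C\*-algebra. The inclusion map of a finite subbimodule $K$ lies in $\mathbb B(K)$, so discreteness gives
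$$|\mathbb B|=B.\tag{2}$$

Call $D$ *expected* if there is a conditional expectation $P:B\to D$ with $EP=E$.

> **Theorem.** Let $\mathcal C$ act outerly on a unital C\*-algebra $A$ with trivial centre. Let $A\subset B$ be an irreducible C\*-discrete inclusion supported on $\mathcal C$, with algebra object $\mathbb B$.
>
> **(a)** The map $D\mapsto\mathbb B_D$ is an order embedding of the expected intermediate C\*-algebras into the subalgebra objects of $\mathbb B$.
>
> **(b)** If $\mathbb B$ is tracial, this map is onto, and hence a lattice isomorphism.
>
> **(c)** In all cases the expected algebras form a complete lattice, with meet $\bigcap_\alpha D_\alpha$ and join $C^*(\bigcup_\alpha D_\alpha)$, and the map preserves all meets and joins.

## 3. Two lemmas

For an intermediate C\*-algebra $D$, define the closed subspaces
$$N(D)=\{x\in B:E(DxD)=0\}\ \subseteq\ L(D)=\{x\in B:E(xD)=0\}.$$
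If $x\in D\cap L(D)$, then $E(xx^*)=0$. So faithfulness gives $D\cap L(D)=0$.

**Lemma 1.** *If $D+N(D)$ is dense in $B$, then $D$ is expected.*

*Proof.* The space $N(D)$ is a self-adjoint $D$-bimodule, is killed by $E$, and meets $D$ only in $0$. Hence $P(d+n)=d$ defines a unital, \*-preserving, $D$-bimodular projection of $S=D+N(D)$ onto $D$, with $EP=E$.

Suppose $x=d+n\in S$ is positive. Then $d=d^*$, and its negative part $d_-\in D$ satisfies
$$0\le E(d_-xd_-)=E(d_-dd_-)=-E(d_-^3).$$
By faithfulness $d_-=0$. So $P$ is positive.

Applying $P$ to $\|x\|1\pm x$ gives $\|P(x)\|\le\|x\|$ for self-adjoint $x\in S$. Thus $P$ is bounded and extends to $B$. The extension is positive: if self-adjoint $x_m\in S$ converge to $x\ge0$, then so do the positive elements $x_m+\|x-x_m\|1$ of $S$. The other properties extend by continuity. ∎

**Lemma 2.** *Let $\mathbb D$ be a subalgebra object and let $D=|\mathbb D|$. For $h\in\mathbb B(X)$,*
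$$h\perp\mathbb D(X)\iff E(h(X)D)=0.$$
*Consequently $\mathbb B_D=\mathbb D$.*

*Proof.* Let $(u_i)$ be a right basis of $X$. If $E(h(X)D)=0$ and $g\in\mathbb D(X)$, then the scalar $(h,g)$ equals $\sum_iE(h(u_i)g(u_i)^*)=0$.

Conversely, let $h\perp\mathbb D(X)$, and let $g\in\mathbb D(Y)$ for any $Y$. Using a left basis $(v_k)$ of $Y$, define $T:X\to Y$ by $T\xi=\sum_kE(h(\xi)g(v_k)^*)\,v_k$. Then
$${}_A\langle T\xi,\eta\rangle=E(h(\xi)g(\eta)^*)\qquad(\xi\in X,\ \eta\in Y).\tag{3}$$
The map $T$ is left $A$-linear by its definition. It is right $A$-linear by (3), since $h(\xi a)g(\eta)^*=h(\xi)g(\eta a^*)^*$. So $T$ is a morphism of $\mathcal C$, and $g\circ T\in\mathbb D(X)$. Therefore
$$0=(h,g\circ T)=\sum_iE\big(h(u_i)g(Tu_i)^*\big)=\sum_i{}_A\langle Tu_i,Tu_i\rangle .$$
Every $Tu_i$ vanishes, so $T=0$. The elements $g(\eta)^*$ span a dense subspace of $D$, so (3) gives $E(h(X)D)=0$.

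Finally, $\mathbb D(X)$ is a closed subspace of $\mathbb B_D(X)$. Any $h\in\mathbb B_D(X)$ orthogonal to it takes values in $D\cap L(D)=0$. So the two spaces are equal. ∎

## 4. Proof of the theorem

**(a)** Let $P$ be a conditional expectation onto $D$. For every $f\in\mathbb B(X)$ we have $P\circ f\in\mathbb B_D(X)$. So (2) gives $D=P(|\mathbb B|)\subseteq|\mathbb B_D|\subseteq D$, that is,
$$D=|\mathbb B_D|.\tag{4}$$
Hence expected algebras satisfy $D\subseteq D'$ if and only if $\mathbb B_D\subseteq\mathbb B_{D'}$.

**(b)** Let $\mathbb D$ be a subalgebra object and let $D=|\mathbb D|$. Lemma 2 gives $\mathbb B_D=\mathbb D$, so it remains to show that $D$ is expected. We claim that for every $X$ and every $h\in\mathbb B(X)$,
$$E(h(X)D)=0\ \Longrightarrow\ E(Dh(X))=0.\tag{5}$$
By restricting $h$ to summands, we may assume that $X$ is simple. By Lemma 2, the left side says $h\perp\mathbb D(X)$. After taking adjoints, the right side says $jh\perp\mathbb D(\bar X)$. Since $\mathbb D(\bar X)=j\mathbb D(X)$, the claim follows from (1).

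Now let $X,Y$ be arbitrary, with $h\in\mathbb D(X)^\perp$ and $g\in\mathbb D(Y)$. Lemma 2 gives $E(h(X)g(Y)D)=0$. Applying (5) to $h\cdot g$ gives $E(Dh(X)g(Y))=0$. Since $Y$ and $g$ are arbitrary, $h(X)\subseteq N(D)$.

Thus every element of $\mathbb B(X)=\mathbb D(X)\oplus\mathbb D(X)^\perp$ takes values in $D+N(D)$. This space is dense by (2), and Lemma 1 shows that $D$ is expected.

**(c)** First note that
$$L(D)=N(D)\quad\text{whenever $D$ is expected.}\tag{6}$$
Indeed, if $x\in L(D)$, then $E(P(x)P(x)^*)=E(xP(x)^*)=0$. So $P(x)=0$, and $E(DxD)=E(DP(x)D)=0$.

Let $(D_\alpha)$ be a family of expected algebras. Since $A$ and $B$ are expected, we may assume that the family is nonempty.

*Meets.* Put $D=\bigcap_\alpha D_\alpha$. Then $\mathbb B_D=\bigcap_\alpha\mathbb B_{D_\alpha}$, so
$$\mathbb B_D(X)+\sum_\alpha\mathbb B_{D_\alpha}(X)^\perp$$
is dense in the Hilbert space $\mathbb B(X)$. By (4), Lemma 2 and (6), the maps in $\mathbb B_{D_\alpha}(X)^\perp$ take values in $N(D_\alpha)\subseteq N(D)$. So $D+N(D)$ is dense by (2), and $D$ is expected by Lemma 1.

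*Joins.* Put $D=C^*(\bigcup_\alpha D_\alpha)$, and let $\mathbb D\subseteq\mathbb B_D$ be the join of the $\mathbb B_{D_\alpha}$. By (4), $|\mathbb D|$ is a C\*-subalgebra of $D$ containing every $D_\alpha$, so $|\mathbb D|=D$. Lemma 2 gives $\mathbb B_D=\mathbb D$. Together with (2), it also shows that $D+L(D)$ is dense.

If $x\in L(D)$, then $xD\subseteq L(D_\alpha)=N(D_\alpha)$, so $E(D_\alpha xD)=0$. Thus the closed space $L(D)$ is stable under left multiplication by every $D_\alpha$, and hence by $D$. This means that $L(D)=N(D)$, so $D$ is expected by Lemma 1. ∎

## 5. Complements

**5.1. The image without traciality.** *A subalgebra object $\mathbb D$ comes from an expected algebra if and only if*
$$j\big(\mathbb D(X)^\perp\big)\subseteq\mathbb D(\bar X)^\perp\quad\text{for every simple }X.$$

This condition is all that the proof of (b) used. Conversely, if $D$ is expected, then $L(D)$ is self-adjoint by (6). The condition for $\mathbb D=\mathbb B_D$ then follows from (4) and Lemma 2.

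This is an analogue of Takesaki's criterion [Ta]. Compare [To, Ch] for coideals of compact quantum groups.

**5.2. The equation $EP=E$ is automatic.** Let $P$ be any conditional expectation onto an intermediate algebra, and let $f\in\mathbb B(X)$ with $X$ simple. If $X\not\cong A$, the morphisms $EPf,Ef:X\to A$ both vanish. If $X=A$, then $f(1)$ is a scalar by irreducibility, so $Pf=f$. Hence $EP=E$ by (2).

**5.3. Discrete intermediate algebras.** The version of the theorem in [HN2, Corollary 3.4] adds that *the subalgebra objects correspond to the intermediate $D$ for which $A\subseteq D$ is C\*-discrete*.

By Lemma 2, $\mathbb D\mapsto|\mathbb D|$ is an order isomorphism onto the algebras with $D=|\mathbb B_D|$. A discrete $D$ satisfies this equation for the same reason as (2).

Conversely, by taking direct sums, any finite sum of values of maps in $\mathbb B_D$ lies in a single range $f(X)$ with $f\in\mathbb B_D(X)$. It suffices to show that this range is a finite subbimodule. The map $R\xi=\sum_iu_iE(f(u_i)^*f(\xi))$ satisfies
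$$\langle\eta\mid R\xi\rangle=E(f(\eta)^*f(\xi)).$$
So $R$ is a positive element of the finite-dimensional C\*-algebra $\operatorname{End}_{\mathcal C}(X)$. Then $f(\xi)\mapsto R^{1/2}\xi$ is an isometric bimodule isomorphism of $f(X)$ onto the direct summand $R^{1/2}X$ of $X$, as required.

**5.4. The simplicity theorem.** The other headline result, [HN2, Theorem B], also has a short proof. An outer action is *free* if, whenever $X$ has no summand $A$ and $\xi\in X$, the norm of $\sum_ia_i^*\xi a_i$ can be made arbitrarily small using finitely many $a_i\in A$ with $\sum_ia_i^*a_i=1$. The theorem says that *if $A$ is simple, the action is free and $\mathbb B$ is connected, then $B=A\rtimes_r\mathbb B$ is simple*.

By construction of the reduced crossed product, $E$ is faithful. Moreover, the values $f(\xi)$ of bimodule maps $f:X\to B$, with $X$ having no summand $A$, are dense in $\ker E$.

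Let $I$ be a nonzero ideal of $B$. Then $E(I)$ is a nonzero algebraic ideal of the simple unital algebra $A$, so $E(x)=1$ for some $x\in I$. Choose $f$ and $\xi$ as above with $\|x-1-f(\xi)\|<\tfrac12$. By freeness, choose $a_i$ with $\sum_ia_i^*a_i=1$ and $\|f(\sum_ia_i^*\xi a_i)\|<\tfrac12$. Then $\|\sum_ia_i^*xa_i-1\|<1$, so $I$ contains an invertible element and $I=B$.

This is the averaging idea of [CS, HN2], applied once, with no induction on supports.
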